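\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title[Lagrangian homology spheres in hyperquadrics]{Lagrangian homology spheres in complex hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed Lagrangian submanifold of the complex hyperquadric $Q_n$, $n\geq3$, with vanishing first homology is homeomorphic to a sphere. We also prove that $Q_n$ contains a Lagrangian $\Z_2$-homology sphere with first homology $\Z_3$ if and only if $n=3,6,12$ or $24$. Both proofs use Floer homology lifted to covering spaces.
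\end{abstract}

\section{Introduction}

This article asks how far the first homology group of a Lagrangian submanifold determines its topology. For $\C P^n$ the question goes back to Seidel \cite{Se1} and Biran \cite{Bi}. Konstantinov and Smith \cite{KS} settled the extremal case: a monotone Lagrangian submanifold of $\C P^n$ with minimal Maslov number $n+1$ is homotopy equivalent to $\mathbb{R}P^n$.

In the hyperquadric $Q_n\subset\C P^{n+1}$ the minimal Maslov number $N_L$ is at most $2n$, and the real sphere $S$ attains this value. Biran and Cornea \cite{BC} showed that, for \emph{even} $n$, a closed Lagrangian submanifold with $H_1(L;\Z)=0$ is a $\Z_2$-homology sphere. Their argument needs the middle cohomology of $Q_n$, which vanishes for odd $n$, and it does not determine $\pi_1(L)$ or the odd torsion. Later Iriyeh, Ma, Miyaoka and Ohnita \cite{IMMO} found Lagrangian $\Z_2$-homology spheres with $H_1(L;\Z)\cong\Z_3$, namely the Gauss images of the Cartan hypersurfaces. These have dimensions $3,6,12$ and $24$.

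Two problems arise. Is every Lagrangian submanifold with $H_1(L;\Z)=0$ a sphere? Are the four dimensions a feature of the construction, or are they forced by symplectic topology? We answer both.

\begin{theorem}\label{A}
Let $L\subset Q_n$, $n\geq 3$, be a closed monotone Lagrangian submanifold with $N_L=2n$, for instance any closed Lagrangian submanifold with $H_1(L;\Z)=0$. Then $L$ is a homotopy sphere, and hence homeomorphic to $S^n$.
\end{theorem}

\begin{theorem}\label{B}
Let $L\subset Q_n$, $n\geq3$, be a Lagrangian $\Z_2$-homology sphere with $N_L>n/2$, a condition which holds whenever $3H_1(L;\Z)=0$. Then one of the following occurs:
\begin{enumerate}
\item $N_L=2n$ and $L$ is a homotopy sphere;
\item $N_L=2$ and $n=3$;
\item $N_L=2n/3$, $n\in\{6,12,24\}$ and $H_1(L;\Z)\cong\Z_3$.
\end{enumerate}
In particular, $Q_n$ contains a Lagrangian $\Z_2$-homology sphere with $H_1(L;\Z)\cong\Z_3$ if and only if $n\in\{3,6,12,24\}$.
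\end{theorem}

Theorem \ref{A} also describes the Lagrangian submanifolds of largest Maslov number among all Fano manifolds (Corollary \ref{Fano}).

We comment on the method and on earlier work. In \cite{IMMO}, Damian's spectral sequence \cite{Da} is applied to a cyclic covering of $L$, in degrees where no differential can enter or leave. There the homology of the covering is known, and one concludes that its Floer homology is nonzero. We run this argument backwards. We first compute the lifted Floer homology by comparing $L$ with $S$, and then read off the homology of the covering in those degrees. For Theorem \ref{B}, the result is a cohomology ring to which the Hopf invariant one theorem applies.

Several other ideas are borrowed. Periodicity of Floer homology as an obstruction is due to Seidel \cite{Se1}. Local systems of high rank were used to detect fundamental groups in \cite{Ab,AS,Da,KS}, and Dehn twists are used in \cite{AS} to recognize exact Lagrangians in plumbings. Over $\C$, the sphere $S$ split-generates its summand of the Fukaya category \cite{Sm,Sh}. This gives rational information when $L$ is spin, whereas we assume no spin structure and need every characteristic, above all $2$. Iriyeh \cite{Ir} applied lifted Floer homology to Lagrangian submanifolds of $\C P^n$ with $3$-torsion first homology. Finally, an exact Lagrangian in $T^*S^n$ with zero Maslov class can be shrunk into the affine part of $Q_n$, where it has $N_L=2n$. So Theorem \ref{A} extends the sphere case of Abouzaid's theorem \cite{Ab} to the closed manifold $Q_n$.

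Section \ref{S2} collects the geometry of $Q_n$ that we need. Section \ref{S3} recalls lifted Floer homology and gives criteria for $L$ to be Floer-theoretically isomorphic to $S$. Theorem \ref{A} is proved in Section \ref{S4} and Theorem \ref{B} in Section \ref{S5}. The last section lists what remains open.

From now on $n\geq3$, and Lagrangian submanifolds are closed, connected and embedded.

\section{Lagrangian submanifolds of hyperquadrics}\label{S2}

We write
\[
Q_n=\{z_0^2=z_1^2+\dots+z_{n+1}^2\}\subset\C P^{n+1},
\]
with the Fubini--Study form $\omega$, and denote its real locus by $S\cong S^n$. A Lagrangian submanifold $L$ is \emph{monotone} if the Maslov index $\mu$ is a positive multiple of $\omega$ on $\pi_2(Q_n,L)$. The positive generator of the image of $\mu$ is $N_L$.

\begin{lemma}\label{maslov}
We have $N_L=2n/g$ for an integer $g$, and there is a surjection $\varepsilon\colon H_1(L;\Z)\to\Z_g$ with $\varepsilon(\partial A)=\mu(A)/N_L \bmod g$. If $H_1(L;\Z)$ is finite, then $L$ is monotone.
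\end{lemma}

\begin{proof}
Since $Q_n$ is simply connected, $\pi_2(Q_n,L)$ maps onto $H_2(Q_n,L)$, and
\[
H_2(Q_n)\to H_2(Q_n,L)\to H_1(L)\to0
\]
is exact. The group $H_2(Q_n)$ is generated by a line, whose Maslov index is $2n$. This gives $g$ and $\varepsilon$. If $H_1(L)$ is finite, every relative class has a nonzero multiple coming from $H_2(Q_n)$, where $\mu$ and $\omega$ are positively proportional.
\end{proof}

The existence statement in Theorem \ref{B} is the following known result.

\begin{proposition}[{\cite[Sections 2 and 4]{IMMO}}]\label{cartan}
For $n=3,6,12,24$, the Gauss image of the Cartan hypersurface of $S^{n+1}$ is a Lagrangian $\Z_2$-homology sphere in $Q_n$ with $H_1(L;\Z)\cong\Z_3$ and $N_L=2n/3$.
\end{proposition}

Let $\tau$ be the Dehn twist along $S$. We include the proof of a standard fact.

\begin{lemma}\label{twist}
If $n$ is odd, then $\tau$ is a Hamiltonian diffeomorphism.
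\end{lemma}

\begin{proof}
The quadrics $Q^\lambda=\{\lambda z_0^2=z_1^2+\dots+z_{n+1}^2\}$, $|\lambda|\leq1$, form a Lefschetz fibration with one critical point, lying over $\lambda=0$. Parallel transport along the real axis preserves real loci, so the vanishing cycle in $Q^1=Q_n$ is $S$. By the Picard--Lefschetz theorem \cite{Se2}, the monodromy around the unit circle is symplectically isotopic to $\tau$.

The unitary maps $z_0\mapsto e^{-i\theta/2}z_0$ identify $Q^1$ with $Q^{e^{i\theta}}$. Hence the monodromy is also symplectically isotopic to the reflection $\sigma\colon z_0\mapsto-z_0$. In unitary coordinates where the quadric is $\sum z_j^2=0$, we have $\sigma\in O(n+2)$. For odd $n$, the matrix $-\sigma$ induces the same map and lies in the connected group $SO(n+2)$. Since $H^1(Q_n;\mathbb{R})=0$, all these isotopies are Hamiltonian.
\end{proof}

\section{Lifted Floer homology and the real sphere}\label{S3}

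\subsection{Floer homology with local coefficients}

Fix a field $\K$ and an \emph{odd} divisor $g$ of $n$ with $N:=2n/g\geq4$. A monotone Lagrangian submanifold whose minimal Maslov number is a multiple of $N$ is orientable and admits a $\Z_N$-grading \cite{Se1}. A \emph{brane} is such a submanifold with a grading, a local system of $\K$-vector spaces of any rank and, if $\operatorname{char}\K\neq2$, a spin structure. We write $L$ for the brane with trivial local system of rank one.

We use cohomological degrees, set the Novikov variable equal to $1$, and abbreviate $HF(K,K)$ to $HF(K)$. The following facts are standard. See \cite{Oh,BC,Sh} for the monotone theory, \cite{Da,Ko,KS} for local systems of any rank, and \cite{Za} for signs.

\smallskip
\noindent\textbf{(F1)} The $\Z_N$-graded spaces $HF^*(K,K')$ carry associative unital products and are invariant under graded Hamiltonian isotopy. Shifts act by $HF^i(K,K'[j])=HF^{i+j}(K,K')$. For spin submanifolds with trivial local systems, the Floer complex is obtained by tensoring with $\K$ a complex of finitely generated free abelian groups.

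\smallskip
\noindent\textbf{(F2)} For local systems $E,E'$ on the same $L$, the space $HF((L,E),(L,E'))$ is computed by the Morse cochains $C^*(L;\operatorname{Hom}(E,E'))$ with a differential
\[
d=d_0+d_1+\cdots .
\]
Here $d_0$ is the Morse differential and $d_j$ has Morse degree $1-jN_L$. The product is the cup product plus terms which lower the Morse degree by $jN_L$, $j\geq1$. In both cases the $j$-th term counts configurations of gradient lines and holomorphic discs of total Maslov index $jN_L$, weighted by parallel transport along their boundaries.

In particular, let $p\colon\bar L\to L$ be any covering. The \emph{lifted Floer homology}
\[
HF^{\bar L}(L):=HF(L,(L,p_*\K))
\]
is a graded module over $HF(L)$. It is the limit of Damian's spectral sequence, whose first page is $H^*(\bar L;\K)$.

\smallskip
\noindent\textbf{(F3)} For branes of rank one, the product $HF^j(K,K')\otimes HF^{n-j}(K',K)\to HF^n(K)$, followed by the trace $HF^n(K)\to\K$, is a perfect pairing.

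\smallskip
\noindent\textbf{(F4)} Over $\Z_2$, there is a unital graded ring homomorphism from the quantum cohomology of the ambient manifold to $HF^*(L)$.

\smallskip
\noindent\textbf{(F5)} Give $\tau$ the grading which is trivial away from $S$. Then $\tau S=S[1-n]$ by \cite[Lemma 5.7]{Se1}. Over $\Z_2$ there is a long exact sequence
\[
\cdots\to\bigl(HF(S,L)\otimes HF(L,S)\bigr)^i\to HF^i(L)\to HF^i(L,\tau L)\to\cdots .
\]
This is Seidel's sequence \cite{Se2}. Its monotone version is proved in \cite{WW}; see also \cite{BC2}.

\subsection{Comparison with the real sphere}

Since $N_S=2n$, (F2) shows that $HF(S)$ has a basis $1,\pt$ in degrees $0$ and $n$. These degrees are distinct in $\Z_N$ because $g$ is odd. The next computation is well known (compare \cite{Sm}).

\begin{lemma}\label{sphere}
Over any field, $\pt^2=\pm1$ in $HF(S)$.
\end{lemma}

\begin{proof}
The coefficient of $1$ in $\pt^2$ counts discs of Maslov index $2n$ through three generic points of $S$ in a given cyclic order. We use the standard complex structure, for which all discs are regular because $Q_n$ is homogeneous. By reflection, such a disc is half of a real curve of degree two. The three points span a plane which meets $Q_n$ in a smooth conic, and the two halves of this conic induce opposite cyclic orders. Hence there is exactly one disc.
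\end{proof}

\begin{lemma}\label{recog}
Let $K$ be a brane of rank one with $HF^0(K)=\K$ and $HF(S,K)\neq0$. Then $K$ is isomorphic to a shift of $S$.
\end{lemma}

\begin{proof}
Take a nonzero homogeneous $x\in HF(S,K)$. By (F3) there is a homogeneous $x'\in HF(K,S)$ with $x'\circ x=\pt$. As $\pt$ is invertible, there is a homogeneous $x''$ with $x''\circ x=1$. Then $x\circ x''$ is a nonzero idempotent in $HF^0(K)=\K$, so it equals $1$.
\end{proof}

\begin{lemma}\label{nonzero}
\begin{enumerate}
\item If $n$ is even and $L$ has nonzero Euler characteristic, then $HF(S,K)\neq0$ for every brane $K$ of rank one supported on $L$.
\item If $n$ is odd, $\K=\Z_2$, $HF^0(L)\neq0$ and $HF^{1-n}(L)=0$, then $HF(S,L)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $H_n(Q_n;\mathbb{R})$ has dimension two. The classes $[L]$ and $[S]$ both lie on the line annihilated by $\omega^{n/2}$. Up to sign, their self-intersection numbers are their Euler characteristics, so both are nonzero. Hence $[S]\cdot[L]\neq0$. Up to sign, this is the Euler characteristic of $HF(S,K)$.

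(2) Lift the isotopy of Lemma \ref{twist} to the $2n$-fold Maslov covering of $Q_n$. Its endpoint differs from the graded twist by a shift. So there is $s\in\Z_{2n}$ such that $\tau K$ is graded Hamiltonian isotopic to $K[s]$ for every $K$.

We claim that $s=1-n$. Modulo $2$ a grading is an orientation, and both lifts of $\tau$ transport orientations by the differential of $\tau$. Thus $s$ is even. Taking $K=S$ with its $\Z_{2n}$-grading gives
\[
HF^{*+1-n}(S)\cong HF^{*+s}(S).
\]
Hence $s=1-n$ or $s=1$, and the claim follows.

If $HF(S,L)=0$, then (F5) gives $HF^0(L)\cong HF^0(L,\tau L)\cong HF^{1-n}(L)$, contrary to the hypothesis.
\end{proof}

\section{Lagrangian submanifolds with $N_L=2n$}\label{S4}

In this section $L$ is monotone and $N=N_L=2n$. The differentials $d_j$ with $j\geq1$ lower the Morse degree by more than $n$, so they vanish. For every covering $\bar L$ of $L$ we therefore have
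\begin{equation}\label{wide}
HF^{\bar L}(L)^i=
\begin{cases}
H^i(\bar L;\K),&0\leq i\leq n,\\
0,&n<i<2n.
\end{cases}
\end{equation}
At first this is available only in characteristic $2$, since $L$ is not yet known to be spin.

\begin{lemma}\label{mod2}
$L$ is a $\Z_2$-homology sphere. In particular, it is spin.
\end{lemma}

\begin{proof}
Let $\K=\Z_2$. If $n$ is odd, \eqref{wide} gives $HF^0(L)=\K$ and $HF^{1-n}(L)=HF^{n+1}(L)=0$. By Lemmas \ref{nonzero}(2) and \ref{recog}, $L$ is isomorphic to a shift of $S$. Hence $H^*(L;\Z_2)\cong HF(S)$ has dimension two.

If $n=2r$, we repeat the argument of \cite{BC}. Choose two generic linear subspaces $\C P^r\subset Q_n$, in the same family if $r$ is odd and in different families if $r$ is even. They are disjoint, and exactly one line through a generic point meets both. So their dual classes have quantum product $1$. By (F4), $HF(L)$ contains an invertible element of degree $n$. Then \eqref{wide} gives $H^i(L;\Z_2)\cong HF^{i+n}(L)=0$ for $0<i<n$.

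Since $n\geq3$, it follows that $w_1(L)=w_2(L)=0$.
\end{proof}

\begin{proposition}\label{allfields}
Over every field, $L$ is isomorphic to a shift of $S$.
\end{proposition}

\begin{proof}
By \eqref{wide} and Lemma \ref{recog}, it suffices to show that $HF(S,L)\neq0$. For even $n$ this follows from Lemma \ref{nonzero}(1), since $L$ has Euler characteristic $2$.

Let $n$ be odd, and let $C$ be the integral Floer complex of $(S,L)$. By the proof of Lemma \ref{mod2}, $H^*(C\otimes\Z_2)$ has dimension one in two degrees $j,j+n$ and vanishes in all other degrees. Write $r_i$ for the rank of $H^i(C)$ and $t_i$ for the number of its cyclic $2$-primary summands. The universal coefficient theorem gives
\[
\dim H^i(C\otimes\Z_2)=r_i+t_i+t_{i+1}.
\]
The left side vanishes for $i=j\pm1$, because $n\geq3$. Hence $t_j=t_{j+1}=0$ and $r_j=1$. So $H^j(C\otimes\K)\neq0$ for every field $\K$.
\end{proof}

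\begin{proof}[Proof of Theorem \ref{A}]
If $H_1(L;\Z)=0$, then $L$ is monotone with $N_L=2n$ by Lemma \ref{maslov}. So we are in the setting of this section.

By Proposition \ref{allfields} and Lemma \ref{sphere}, $HF(L)$ contains an invertible element of degree $n$ over every field. It acts bijectively on the module $HF^{\bar L}(L)$. By \eqref{wide},
\begin{equation}\label{vanish}
H^i(\bar L;\K)=0\qquad(0<i<n)
\end{equation}
for every covering $\bar L$ and every field $\K$.

Suppose that $1\neq\gamma\in\pi_1(L)$. Take the covering $\bar L$ whose fundamental group is the cyclic group $\langle\gamma\rangle$. Then $H^1(\bar L;\Z_p)=\operatorname{Hom}(\langle\gamma\rangle,\Z_p)$ is nonzero for some prime $p$, contradicting \eqref{vanish}. Hence $L$ is simply connected.

Now \eqref{vanish} with $\bar L=L$ shows that $L$ is an integral homology sphere. It is therefore a homotopy sphere, and it is homeomorphic to $S^n$ by the theorems of Smale, Freedman and Perelman.
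\end{proof}

\begin{corollary}\label{Fano}
Let $X$ be a Fano manifold of complex dimension $n\geq3$, with a K\"ahler form in the class $c_1(X)$. Every monotone Lagrangian submanifold $L\subset X$ has $N_L\leq2n$. If equality holds, then $X$ is a quadric and $L$ is homeomorphic to $S^n$.
\end{corollary}

\begin{proof}
Suppose that $N_L\geq2n$. The number $N_L$ divides twice the Fano index of $X$. By Kobayashi and Ochiai \cite{KO}, either $X=\C P^n$ and $N_L=2n+2$, or $X=Q_n$ and $N_L=2n$. In both cases Moser's theorem identifies the K\"ahler form with a multiple of the standard one.

The first case is impossible, as shown in \cite{Se1}. Indeed, the hyperplane class is invertible in quantum cohomology, so $HF(L)=H^*(L;\Z_2)$ would be nonzero in every even degree modulo $2n+2$. In the second case Theorem \ref{A} applies.
\end{proof}

\section{$\Z_2$-homology spheres with $N_L=2n/3$}\label{S5}

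In this section $L$ is a Lagrangian $\Z_2$-homology sphere with
\[
n=3m,\qquad N=N_L=2m,\qquad m\geq2,
\]
and $\K$ is the algebraic closure of $\Z_2$. The group $H_1(L;\Z)$ is finite of odd order, so $G=\operatorname{Hom}(H_1(L;\Z),\K^*)$ has the same order.

We regard $\rho\in G$ as a local system of rank one, associated with the maximal abelian covering of $L$, and write $L_\rho$ for the corresponding brane. Thus $\operatorname{Hom}(\rho,\rho a)=a$ for $\rho,a\in G$. Fix a primitive cube root of unity $\zeta\in\K$. By Lemma \ref{maslov} there is a character $\chi\in G$ of order three with
\begin{equation}\label{chi}
\chi(\partial A)=\zeta^{\mu(A)/N}\qquad(A\in\pi_2(Q_n,L)).
\end{equation}
The triple covering $\bar L$ defined by $\chi$ satisfies
\begin{equation}\label{split}
H^*(\bar L;\K)=H^*(L;\K)\oplus H^*(L;\chi)\oplus H^*(L;\chi^2),
\end{equation}
compatibly with cup products. Its lifted Floer homology splits in the same way. We begin by finding the degrees in which the spectral sequence loses no information.

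\begin{lemma}\label{window}
Let $\rho,a,b\in G$.
\begin{enumerate}
\item $HF(L_\rho)$ has dimension one in degrees $0$ and $m$, and vanishes in all other degrees.
\item $HF^i(L_\rho,L_{\rho a})\cong H^i(L;a)$ for $m<i<2m$.
\item If $a\neq1$, there are a natural surjection and a natural injection
\[
H^m(L;a)\to HF^m(L_\rho,L_{\rho a}),\qquad HF^0(L_\rho,L_{\rho a})\to H^{2m}(L;a).
\]
\item If $a,b,ab\neq1$, the Floer product of the images of $y\in H^m(L;a)$ and $y'\in H^m(L;b)$ is sent by this injection to $y\cup y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $4m-1>3m$, we have $d=d_0+d_1$, where $d_1$ has Morse degree $1-2m$. For $a=1$, the first page is concentrated in degrees $0$ and $3m$. These do not differ by $2m-1$, which proves (1), and also (2) for $a=1$.

Let $a\neq1$. Then $H^0(L;a)=0$, and $H^{3m}(L;a)=0$ by Poincar\'e duality. So on the first page $d_1$ can be nonzero only from the degrees $2m,\dots,3m-1$ to the degrees $1,\dots,m$. A degree $i$ with $m<i<2m$ is in neither range, and no other Morse degree is congruent to it modulo $2m$. This proves (2).

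Floer cochains of degree $m$ lie in $C^m\oplus C^{3m}$. The map $d_1$ vanishes on $C^{m-1}$ and $C^m$, so $H^m(L;a)$ maps to Floer homology. This map is onto because $H^{3m}(L;a)=0$. Floer cochains of degree $0$ lie in $C^0\oplus C^{2m}$. Taking the component in $C^{2m}$ defines the second map, which is injective because $H^0(L;a)=0$. This proves (3), and (4) follows from the description of the product in (F2).
\end{proof}

\begin{lemma}\label{three}
The branes $L$, $L_\chi$ and $L_{\chi^2}$ are all isomorphic to the same shift of $S$.
\end{lemma}

\begin{proof}
First, $HF(S,L)\neq0$. For even $n$ this is Lemma \ref{nonzero}(1). For odd $n$, the degree $1-n\equiv m+1$ is neither $0$ nor $m$ modulo $2m$. So Lemma \ref{nonzero}(2) applies over $\Z_2$, and we extend scalars to $\K$.

Next we show that $HF^*(S,L_\chi)\cong HF^*(S,L)$ as graded spaces. Fix a generator $x_0$ of the Floer complex of $(S,L)$. Since $Q_n$ is simply connected, each generator $x$ is joined to $x_0$ by a smooth strip $w_x$ with boundary on $S$ and $L$. Let $|x|\in\Z$ be the Maslov index of $w_x$, and trivialize $\chi$ at $x$ along the side of $w_x$ on $L$.

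A Floer strip from $x$ to $y$ forms an annulus together with $w_x$ and $w_y$. Capping its boundary on $S$ by a disc in $S$ gives a disc on $L$ of Maslov index $\pm(|x|+1-|y|)$, where the sign depends only on conventions. By \eqref{chi}, the weight of the strip is $\xi^{|x|+1-|y|}$ for a fixed $\xi\in\K$ with $\xi^N=\zeta^{\pm1}$. Hence the map $x\mapsto\xi^{-|x|}x$ conjugates $\xi$ times the untwisted differential into the twisted one. The same argument applies to $\chi^2$.

By Lemmas \ref{window}(1) and \ref{recog}, each of the three branes is isomorphic to a shift of $S$. The graded isomorphisms just obtained show that the shifts agree modulo $m$. Finally, $S\cong S[m]$ by Lemma \ref{sphere}.
\end{proof}

We need the Hopf invariant one theorem in the following form.

\begin{theorem}[Adams \cite{Ad}]\label{adams}
Let $Y$ be a space with $H^i(Y;\Z_2)=0$ for $m<i<2m$. If some $y\in H^m(Y;\Z_2)$ has $y^2\neq0$, then $m\in\{1,2,4,8\}$.
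\end{theorem}

Indeed, $y^2=Sq^my$. If $m$ is not a power of two, then $Sq^m$ is decomposable. If $m$ is a power of two and $m\geq16$, then \cite[Theorem 4.6.1]{Ad} factors $Sq^my$ through secondary operations whose values and indeterminacies lie in the vanishing range.

\begin{proposition}\label{dim}
We have $m\in\{2,4,8\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{three}, each space $HF(L_{\chi^i},L_{\chi^j})$ has dimension one in degrees $0$ and $m$ and vanishes otherwise. Its nonzero homogeneous elements are isomorphisms. Lemma \ref{window}(2) and \eqref{split} then give
\[
H^i(\bar L;\K)=0\qquad(m<i<2m).
\]
By Lemma \ref{window}(3), we can choose $y\in H^m(L;\chi)$ with nonzero image in both $HF^m(L,L_\chi)$ and $HF^m(L_\chi,L_{\chi^2})$. The product of these two isomorphisms is nonzero. So $y\cup y\neq0$ by Lemma \ref{window}(4).

Thus squaring is nonzero on $H^m(\bar L;\K)=H^m(\bar L;\Z_2)\otimes\K$. Since squaring is additive in characteristic $2$, it is nonzero on $H^m(\bar L;\Z_2)$. Now apply Theorem \ref{adams} to $\bar L$.
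\end{proof}

\begin{proposition}\label{H1}
We have $H_1(L;\Z)\cong\Z_3$.
\end{proposition}

\begin{proof}
We now know that $n$ is even. By Lemmas \ref{nonzero}(1) and \ref{recog}, each $L_\rho$ is isomorphic to $L[j(\rho)]$ for a unique $j(\rho)\in\Z_m$. The space $HF(L_\rho,L_{\rho a})$ is nonzero exactly in the degrees congruent to $j(\rho)-j(\rho a)$ modulo $m$. By Lemma \ref{window}(2), this residue is determined by $H^*(L;a)$, so it does not depend on $\rho$. Hence $j\colon G\to\Z_m$ is a homomorphism. It is trivial, because $|G|$ is odd and $m$ is a power of two. So each $HF^m(L_\rho,L_{\rho a})$ is spanned by an isomorphism.

Suppose that there is $b\in G\setminus\langle\chi\rangle$. For $a\in\{\chi,b,b^{-1}\}$, choose $y_a\in H^m(L;a)$ whose image in $HF^m(L_\rho,L_{\rho a})$ is nonzero for every $\rho$. This is possible because $\K$ is infinite and only finitely many hyperplanes must be avoided. We write Floer products from left to right, and define $\kappa(\rho)\in\K^*$ by
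\[
y_b\cdot y_{b^{-1}}=\kappa(\rho)\,1\in HF^0(L_\rho).
\]

The cup product is commutative, and $\chi b^{\pm1}\neq1$. So Lemma \ref{window}(3) and (4) give $y_\chi\cdot y_{b^{\pm1}}=y_{b^{\pm1}}\cdot y_\chi$, starting from any $L_\rho$. In $HF(L,L_\chi)$ we obtain
\[
\kappa(\chi)\,y_\chi=y_\chi\cdot y_b\cdot y_{b^{-1}}=y_b\cdot y_{b^{-1}}\cdot y_\chi=\kappa(1)\,y_\chi .
\]
Therefore $\kappa(\chi)=\kappa(1)$.

On the other hand, represent $y_b$ and $y_{b^{-1}}$ by Morse cocycles $y$ and $y'$. Their Floer product is $y\cup y'+\nu(y,y')$, where $\nu(y,y')\in C^0$ counts configurations with one disc, of Maslov index $N$. Since $H^{2m}(L;\K)=0$, we can write $y\cup y'=d_0w$, with $w$ independent of $\rho$. So $\kappa(\rho)\,1$ is represented by
\[
\nu(y,y')+d_1w .
\]
Replacing $\rho$ by $\rho\chi$ multiplies the weight of each configuration in both terms by the holonomy of $\chi$ around its disc. By \eqref{chi}, this holonomy is the same primitive cube root of unity for all of them. Hence $\kappa(\chi)\neq\kappa(1)$, a contradiction. It follows that $G=\langle\chi\rangle$.
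\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The group $H_1(L;\Z)$ has odd order. By Lemma \ref{maslov}, $L$ is monotone and $N_L=2n/g$ with $g$ odd. Each of the conditions $N_L>n/2$ and $3H_1(L;\Z)=0$ forces $g\in\{1,3\}$.

If $g=1$, Theorem \ref{A} gives case (1). If $g=3$, write $n=3m$. Then $m=1$ is case (2), and for $m\geq2$ Propositions \ref{dim} and \ref{H1} give case (3). The last assertion follows from these three cases and Proposition \ref{cartan}.
\end{proof}

\section{Open problems}

Our arguments leave the following questions unanswered.

\begin{enumerate}
\item Is the homotopy sphere in Theorem \ref{A} always diffeomorphic to $S^n$? Is it Hamiltonian isotopic to $S$?
\item Is there a Lagrangian $\Z_2$-homology sphere in some $Q_n$ with $N_L=2n/g$ and $g\geq5$? For such $g$ our argument gives no vanishing range for the cohomology of the covering.
\item In case (3) of Theorem \ref{B}, must $L$ be homotopy equivalent to the Gauss image of the Cartan hypersurface?
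\item Classify the monotone Lagrangian submanifolds of $Q_n$ with $N_L=n$. They include the real quadrics $(S^k\times S^{n-k})/\Z_2$.
\end{enumerate}

\end{document}
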